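\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\mfrak}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title{Sharp bounds for powerful values and perfect powers of polynomials over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pasten proved that a monic polynomial of degree $n$ over a function field of genus $g$ and characteristic zero, if it takes enough $n$-powerful values at constants, has constant coefficients or is an $n$-th power. We determine the optimal number of values exactly when $g$ is large in terms of $n$, and with an error less than $n$ for every $g\ge 1$. If the values are perfect $n$-th powers, as in B\"uchi's problem, we show that the optimal number is only $n\log_n g+O_n(\log\log g)$.
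\end{abstract}

\tableofcontents

\section{Introduction and results}

B\"uchi asked whether a long enough sequence of integer squares with second differences equal to $2$ must consist of the squares of consecutive integers. A sequence has $n$-th differences $n!$ exactly when it lists consecutive values of a monic polynomial of degree $n$. The analogue in exponent $n$ therefore asks how many $n$-th powers such a polynomial can represent without being an $n$-th power itself. We study this question over function fields.

Throughout, $K$ is an algebraically closed field of characteristic zero, $C$ is a smooth projective curve of genus $g$ over $K$, $n\ge2$ is an integer, and $g^+=\max\{g,1\}$. An element of $K(C)$ is \emph{$\mu$-powerful} if none of its zeros has order less than $\mu$. Poles are unrestricted, and constants count as $\mu$-powerful.

\begin{problem}\label{ProbM}
Find the least integer $M=M(n,g)$ for which the following holds on every curve $C$ of genus $g$. If $F\in K(C)[t]\setminus K[t]$ is monic of degree $n$, if $\mu\ge n$, and if $F(b)$ is $\mu$-powerful for $M$ values $b\in K$, then $\mu=n$ and $F=(t+a)^n$ for some $a\in K(C)$.
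\end{problem}

The main theorem of Pasten's paper \cite{Pasten} says that $M(n,g)$ exists and that
$$
M(n,g)+1\le 2n(n+1)\left(g+n\binom{3n-1}{n}\right).
$$
(The extra $1$ appears because $b=\infty$, where the value is $1$, is counted there.) The subject was developed further by Pasten \cite{PastenJNT} and by An, Huang and Wang \cite{AHW}. The best bound for general $n$ that we know of is due to Pasten and Wang \cite{PW}. For values whose zeros have orders divisible by the exponent, they show that more than
$$
4n\max\{g-1,0\}+11n-3
$$
values suffice. Our first theorem gives the optimal constant.

\begin{theorem}\label{ThmM}
Let $p$ be the least prime factor of $n$. If $g\ge 2pn$, then
\begin{equation}\label{Exact}
M(n,g)=p\left(3+\left\lfloor\frac{2g}{p-1}\right\rfloor\right).
\end{equation}
For every $g\ge0$,
\begin{equation}\label{TwoSided}
\max_{k\in\{p,n\}}k\left(3+\left\lfloor\frac{2g}{k-1}\right\rfloor\right)\le M(n,g)\le \max_{k\in\{p,n\}}k\left(3+\frac{2g^+}{k-1}\right).
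\end{equation}
\end{theorem}

In particular $M(n,g)\le 3n+4g^+$, so there is no term of order $ng$. For $g\ge1$ the two bounds in \eqref{TwoSided} differ by less than $n$, and they often agree. For example, $M(2,g)=4g+6$ and $M(3,g)=3g+9$ for all $g\ge1$, and $M(n,g)=4g+6$ whenever $n$ is even and $g\ge 3(n-1)/2$.

B\"uchi's question concerns perfect powers rather than powerful values. Here we allow any exponent $\mu\ge2$.

\begin{problem}\label{ProbN}
Find the least integer $N=N(n,\mu,g)$ for which the following holds on every curve $C$ of genus at most $g$. If $F\in K(C)[t]$ is monic of degree $n$ and $F(b)$ is a $\mu$-th power in $K(C)$ for $N$ values $b\in K$, then $F=F_0G^\mu$ with $F_0\in K[t]$ and $G\in K(C)[t]$.
\end{problem}

For $\mu=n$ the conclusion says that $F\in K[t]$ or $F=(t+a)^n$. Shlapentokh and Vidaux \cite{SV} observed that bounds of this kind must depend on the genus, since one can adjoin roots to the field. The bounds quoted above are linear in $g$, as are those for squares in \cite{Vojta} and \cite{PastenTAMS}. By Theorem \ref{ThmM}, no argument that uses only the powerfulness of the values can do better than linear. The true order of growth is logarithmic, and we find the leading constant.

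\begin{theorem}\label{ThmN}
For fixed $n,\mu\ge2$ and $g\to\infty$,
$$
N(n,\mu,g)=n\log_\mu g+O(\log\log g).
$$
More precisely, with implied constants depending only on $n$ and $\mu$,
$$
-n\log_\mu\log g-O(1)\le N(n,\mu,g)-n\log_\mu g\le (n^4+n^2)\log_\mu\log g+O(1).
$$
\end{theorem}

Thus sequences of length $(n+o(1))\log_n g$ suffice in B\"uchi's $n$-th power problem over a function field of genus $g$.

Some questions remain open. We do not determine $M(n,g)$ exactly for every $g<2pn$, nor the second term in Theorem \ref{ThmN}. Also, our lower bounds use specially chosen values of $b$, and consecutive integers may allow smaller constants. For five consecutive squares in $\Q[x]$, see the recent work of Wu \cite{Wu}.

The proof of Theorem \ref{ThmM} starts from Pasten's idea of studying the ramification of the curve $F=0$ in $C\times\Pro^1$. We work with one well-chosen component and count by intersection numbers. Theorem \ref{ThmN} needs a different method. The roots of $F$ define a curve in a product of projective lines. Starting from that product, we alternately adjoin $\mu$-th roots and pass to subvarieties containing the curve, while controlling the canonical class. Cutting down by log canonical centers is the technique of Angehrn and Siu \cite{AS} and of Kawamata, and we use Kawamata's subadjunction \cite{Kawamata} in the form proved by Fujino and Hashizume \cite{FH}. The singular divisors that we need come from the auxiliary function argument of transcendence theory.

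\section{Proof of Theorem \ref{ThmM}}

\subsection{Setup of the proof}

Let $F\in K(C)[t]\setminus K[t]$ be monic of degree $n$, and write
$$
F=F_0\prod_i G_i^{m_i},
$$
where $F_0\in K[t]$ and the $G_i$ are distinct monic irreducible polynomials not in $K[t]$. Put $n_i=\deg G_i$ and $r=\sum n_i$. Let $A_i$ be the least effective divisor on $C$ that bounds the poles of the coefficients of $G_i$, and let $d_i=\deg A_i\ge1$. We number the factors so that
\begin{equation}\label{Order}
d_1/n_1\ge d_i/n_i\quad\text{for all }i.
\end{equation}

The homogenization of $G_i$ is a section of $\Ocal(A_i)\boxtimes\Ocal(n_i)$ on $C\times\Pro^1$. Its zero divisor $X_i$ contains no fibre over $C$, so it is an integral curve, and it dominates both factors. It cuts out the divisor $A_i+\dv G_i(b)$ on $C\times\{b\}$ for $b\in K$, and the divisor $A_i$ on $C\times\{\infty\}$. We have
$$
X_i\cdot X_j=n_id_j+n_jd_i.
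$$
For $z=(x,b)\in X_1$, let $e_z$ be the intersection number of $X_1$ and $C\times\{b\}$ at $z$. For each fixed $b$ these numbers add up to $d_1$.

\begin{lemma}\label{Ram}
We have $\sum_{z\in X_1}(e_z-1)\le 2n_1d_1+n_1(2g-2)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a local equation of $X_1$ and $v$ a local parameter on $C$. The forms $(\partial_v\phi)\,dv$ glue to a section of $(\Ocal(X_1)\otimes\mathrm{pr}_1^*\Omega_C)|_{X_1}$. This section is non-zero because $X_1\to\Pro^1$ is generically \'etale. The bundle has degree $2n_1d_1+n_1(2g-2)$, which is therefore the sum over $z$ of the colengths of the ideals $(\phi,\partial_v\phi)$. Restricting to $C\times\{b\}$ shows that the colength at $z=(x,b)$ is at least $e_z-1$.
\end{proof}

\subsection{Bounding the number of values}

\begin{lemma}\label{Count}
Let $\mu>m_1$ be an integer, and suppose that $F(b)$ is $\mu$-powerful for all $b$ in a finite set $B\subset K$. Put $\lambda=\lceil\mu/m_1\rceil$ and $q=|B|+1-\deg F_0$. Then
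\begin{equation}\label{Count1}
q\le 3r-2n_1+\frac{\lambda n_1}{\lambda-1}\left(2+\frac{2g-2}{d_1}\right).
\end{equation}
Moreover,
\begin{align}
q&\le 3r+\frac{2g^+n_1}{\lambda-1}&&\text{if }d_1\ge\lambda,\label{Count2}\\
q&\le 3r+\frac{2gn_1}{d_1}&&\text{if }d_1<\lambda.\label{Count3}
\end{align}
\end{lemma}

\begin{proof}
Remove the roots of $F_0$ from $B\cup\{\infty\}$, and let $Z$ be the set of points of $X_1$ above the remaining values. Then $\sum_{z\in Z}e_z\ge qd_1$.

Call $z=(x,b)\in Z$ \emph{exceptional} if it lies on some $X_j$ with $j\ne1$, or if $x$ lies in the support of $\sum_jA_j$. This includes all points with $b=\infty$. By \eqref{Order}, the number of exceptional points is at most
$$
\sum_{j\ne1}(n_1d_j+n_jd_1)+n_1\sum_jd_j\le(3r-2n_1)d_1.
$$
At any other point of $Z$ we have $\ord_xF(b)=m_1e_z>0$. Hence $e_z\ge\lambda$, and so $e_z-1\ge(1-1/\lambda)e_z$. At the exceptional points we use $e_z-1\ge(1-1/\lambda)(e_z-1)$. Summing gives
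$$
\sum_{z\in Z}(e_z-1)\ge\left(1-\frac1\lambda\right)(q-3r+2n_1)d_1,
$$
and \eqref{Count1} follows from Lemma \ref{Ram}. If $d_1\ge\lambda$, then $(2g-2)/d_1\le(2g^+-2)/\lambda$, and substituting this gives \eqref{Count2}. If $d_1<\lambda$, every point of $Z$ is exceptional because $e_z\le d_1$. Then $\sum_{z\in Z}(e_z-1)\ge(q-3r+2n_1)d_1$, and Lemma \ref{Ram} gives \eqref{Count3}.
\end{proof}

We call $(F,\mu,B)$ a \emph{counterexample} if $\mu\ge n$, the value $F(b)$ is $\mu$-powerful for all $b$ in the finite set $B\subset K$, and the conclusion of Problem \ref{ProbM} fails. Thus $M(n,g)$ is the largest value of $|B|+1$ over all counterexamples in genus $g$.

\begin{lemma}\label{Cases}
Every counterexample satisfies one of the following.
\begin{enumerate}
\item[(a)] $|B|+1\le 3n+2g^+$.
\item[(b)] $\mu=n$ and $F=G_1^{n/k}$, where $k=n_1\ge2$ divides $n$. Moreover $d_1\ge k$ and $|B|+1\le k\bigl(3+2g^+/(k-1)\bigr)$.
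\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|B|\ge n$. By interpolation, $F(b)$ is non-constant for some $b\in B$. This function has a zero, of order at least $\mu$, and its poles are bounded by $\sum m_iA_i$. By \eqref{Order},
$$
n\le\mu\le\sum m_id_i\le nd_1/n_1,
$$
so $d_1\ge n_1$. Also $m_1n_1\le n\le\mu$, and $m_1<\mu$ because the conclusion of Problem \ref{ProbM} fails. Hence Lemma \ref{Count} applies.

If $m_1n_1<\mu$, then $\lambda-1\ge n_1$. Either \eqref{Count2} or \eqref{Count3} now gives $|B|+1\le\deg F_0+3r+2g^+$, which implies (a). If $m_1n_1=\mu$, then $\mu=n$, $F=G_1^{m_1}$ and $\lambda=n_1=r$, so \eqref{Count2} gives (b).
\end{proof}

\subsection{Examples}

\begin{lemma}\label{Examples}
Let $g\ge0$ and let $k\ge2$ divide $n$. Then
$$
M(n,g)\ge k\bigl(3+\lfloor2g/(k-1)\rfloor\bigr).
$$
\end{lemma}

\begin{proof}
Write $2g=(m-2)(k-1)+\rho$ with $0\le\rho<k-1$. In the symmetric group on $k$ letters, any product of $m-2$ cycles of length $k$ and $\rho$ transpositions is even. Every even permutation of $k$ letters is a product of two $k$-cycles \cite{Bertram}. So there are $m$ cycles of length $k$ and $\rho$ transpositions whose product is the identity.

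The Riemann existence theorem, with integer branch points, gives a connected cover $x:C\to\Pro^1$ of degree $k$ over $\overline{\Q}\subset K$ with this monodromy. It is totally ramified over $m$ finite values $c_1,\dots,c_m$. By Riemann--Hurwitz, $C$ has genus $g$.

Choose a squarefree $Q\in K[t]$ of degree $k-1$, and put $P=t^k+a$ with $a\in K$ general. Then $Q\prod_j(P+c_jQ)$ has $k-1+km$ distinct roots. Let $B$ be the set of these roots, and let $G=P+xQ$. For $b\in B$, the value $G(b)$ is either a non-zero constant or $Q(b)(x-c_j)$ for some $j$, so it is $k$-powerful. Hence $F=G^{n/k}$ takes $n$-powerful values on $B$.

The discriminant of $G$ is a polynomial in $x$ that does not vanish at $c_1$, so $G$ has $k\ge2$ distinct roots. Thus $(F,n,B)$ is a counterexample with $|B|+1=k(m+1)$.
\end{proof}

\subsection{Completion of the proof}

The function
$$
k\left(3+\frac{2g^+}{k-1}\right)=3k+2g^++\frac{2g^+}{k-1}
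$$
is convex in $k$ on $[p,n]$, and its value at $n$ exceeds $3n+2g^+$. So \eqref{TwoSided} follows from Lemmas \ref{Cases} and \ref{Examples}.

Now assume $g\ge2pn$, and let $M_0$ be the right side of \eqref{Exact}. Then
\begin{equation}\label{M0}
M_0>2p+2g+\frac{2g}{p-1}\qquad\text{and}\qquad\frac{2g}{p-1}>4n.
\end{equation}
We must show that $|B|+1\le M_0$ for every counterexample. In case (a) of Lemma \ref{Cases} this is immediate from \eqref{M0}. In case (b) with $k>p$, it follows from \eqref{M0} and
$$
\frac{2g}{p-1}-\frac{2g}{k-1}\ge\frac{4n}{k}(k-p)\ge3(k-p)+p.
$$
The last inequality holds for $k=n$ because then $k\ge2p$, and for $k<n$ because then $n/k\ge p$.

It remains to treat $F=G^{n/p}$, where $G$ is irreducible of degree $p$ and takes $p$-powerful values on $B$. Write $d=d_1$, so that $d\ge p$. If $d\ge2p$, then \eqref{Count1} gives
$$
|B|+1\le p\left(3+\frac{g+1}{p-1}\right)\le M_0,
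$$
because $g\ge p$.

Suppose that $p\le d<2p$. The coefficients of $G$ generate the function field of a smooth projective curve $C_0$. Let $g_0$ be its genus and $a$ the degree of $C\to C_0$. The coefficients map $C_0$ birationally onto a curve of degree $\delta=d/a$ in $\Pro^p$, so $g_0\le(\delta-1)(\delta-2)/2$.

If $\delta\ge2$, then $a<p$, so $\lambda=\lceil p/a\rceil$ satisfies $2\le\lambda\le p$ and $\lambda\le\delta\le2\lambda-1$. In particular $g_0^+\le(\lambda-1)(2\lambda-3)$. For $b\in B$ the function $G(b)$ is $\lambda$-powerful on $C_0$. Applying \eqref{Count2} to $G$ on $C_0$, we obtain
$$
|B|+1\le3p+2p(2\lambda-3)<p(3+4p)\le M_0.
$$

If $\delta=1$, then $G=P+xQ$, where $P,Q\in K[t]$, $Q\ne0$, $\deg Q<\deg P=p$, and $x\in K(C)$ has degree $d$. Let $m$ be the number of $c\in K$ for which $x-c$ is $p$-powerful. Riemann--Hurwitz gives $m(1-1/p)d\le2d+2g-2$. Since $d\ge p$, this implies $m\le2+\lfloor2g/(p-1)\rfloor$. Each $b\in B$ is a root of $Q$, or a root of $P+cQ$ for one of these $m$ values of $c$. Hence $|B|+1\le p(m+1)\le M_0$. This proves Theorem \ref{ThmM}. \qed

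\section{Proof of Theorem \ref{ThmN}}

The notation of this section is independent of the previous one. Implied constants depend only on $n$ and $\mu$.

\subsection{A reduction}

Fix $r\ge1$ and positive integers $m_1,\dots,m_r$, none divisible by $\mu$, with $\sum m_i\le n$. Fix a set $B\subset K$ of $q\ge6n$ elements. Put
$$
f_b=\prod_{i=1}^r(x_i-b)^{m_i},\qquad \nu_i=\frac{\mu}{\gcd(\mu,m_i)},\qquad w_i=m_i\left(1-\frac1{\nu_i}\right).
$$
Note that $\nu_i\ge2$ and $w_i\ge1/2$.

A \emph{solution} is a smooth projective curve $\Gamma$ with distinct non-constant functions $u_1,\dots,u_r$ such that $f_b(u_1,\dots,u_r)$ is a $\mu$-th power in $K(\Gamma)$ for every $b\in B$. We write $h_i=\deg u_i$ and $h=\sum h_i$.

\begin{lemma}\label{Linear}
Every solution satisfies $2g(\Gamma)-2\ge(q/n-6)\sum w_ih_i$.
\end{lemma}

\begin{proof}
Choose $i$ so that $\eta=(1-1/\nu_i)h_i$ is maximal. Then $h_j\le2\eta$ for all $j$, and $\sum w_jh_j\le n\eta$. At most $6(r-1)\eta$ points of $\Gamma$ are zeros of $u_i-u_j$ or poles of $u_j$ for some $j\ne i$. At any other point where $u_i=b\in B$, the integer $m_i\ord(u_i-b)$ is divisible by $\mu$, so $\ord(u_i-b)\ge\nu_i$. Therefore
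$$
|u_i^{-1}(B)|\le qh_i/\nu_i+6(r-1)\eta.
$$
By Riemann--Hurwitz, $2g(\Gamma)-2\ge(q-2)h_i-|u_i^{-1}(B)|\ge(q-6n)\eta$.
\end{proof}

The main point is the following lower bound for the degree of a solution.

\begin{proposition}\label{Height}
Every solution satisfies $h\gg\mu^{q/n}/q^{n^3+n+1}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThmN}, assuming Proposition \ref{Height}]
Let $C$ have genus at most $g$. Suppose that $F$ is monic of degree $n$, is not of the form $F_0G^\mu$, and takes $\mu$-th power values on a finite set $B\subset K$. After discarding at most $n$ elements, we may assume that $B$ contains no root of $F$. We may also assume that $q=|B|$ is large in terms of $n$.

Let $u_1,\dots,u_r$ be those non-constant roots of $F$ whose multiplicities $m_i$ are not divisible by $\mu$. Then $r\ge1$. The $u_i$ generate a Galois extension $K(\Gamma)$ of $K(C)$ of degree at most $n!$, and they form a solution on $\Gamma$.

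At a ramification point of $\Gamma\to C$, an element of the inertia group sends some $u_i$ to a different $u_j$, so these two functions take the same value in $\Pro^1$. There are at most $\sum_{i<j}(h_i+h_j)\le nh$ such points. By Lemma \ref{Linear} and Riemann--Hurwitz,
$$
(q/n-6)h/2\le2g(\Gamma)-2\le n!\,(2g+nh).
$$
As $q$ is large, this and Proposition \ref{Height} give
$$
g\gg qh\gg\mu^{q/n}/q^{n^3+n}.
$$
It follows first that $q=O(\log g)$, and then that
$$
q\le n\log_\mu g+(n^4+n^2)\log_\mu\log g+O(1).
$$

For the lower bound, take distinct non-zero $c_1,\dots,c_m\in K$, and adjoin to $K(x)$ a $\mu$-th root of each $c_j-x$. This extension has degree $\mu^m$ and at most $m+1$ branch points, so its genus is at most $m\mu^m$. The polynomial $t^n-x$ has simple non-constant roots, and it takes $\mu$-th power values at the $nm$ roots of $\prod_j(t^n-c_j)$. Hence $N(n,\mu,g)>nm$ whenever $m\mu^m\le g$. Now take $m=\lfloor\log_\mu g-\log_\mu\log_\mu g\rfloor$.
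\end{proof}

\subsection{Setup of the proof}

It remains to prove Proposition \ref{Height}. A solution is defined over a countable algebraically closed field, so we may assume $K=\C$. Fix a solution.

Let $\Pi(x)=\prod_{b\in B}(x-b)$. For $J\subset B$, let
$$
R_J=\C\bigl[x_i,\Pi(x_i)^{-1}:1\le i\le r\bigr]\bigl[y_b:b\in J\bigr]\big/\bigl(y_b^\mu-f_b:b\in J\bigr)
$$
and $Y_J=\Spec R_J$. Then $Y_\emptyset$ is open in $(\Pro^1)^r$, and $Y_J$ is finite and \'etale over $Y_\emptyset$. Choosing a $\mu$-th root of each $f_b(u_1,\dots,u_r)$ gives a homomorphism $\varphi:R_B\to\C(\Gamma)$ with $\varphi(x_i)=u_i$. Let $\xi_J\in Y_J$ be the point given by the kernel of $\varphi|_{R_J}$. It is the generic point of a curve.

Let $V_J(k)\subset R_J$ be the $\C$-span of the monomials
$$
\prod_ix_i^{\alpha_i}\prod_{b\in J}y_b^{\beta_b},\qquad0\le\alpha_i\le k,\quad0\le\beta_b<\mu,
$$
and put $\delta_J(k)=\dim_\C\varphi(V_J(k))$. This number is non-decreasing in $J$ and in $k$. On $(\Pro^1)^r$ we define the divisors
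$$
H=\sum_ix_i^*(\infty),\qquad L=\sum_iw_i\,x_i^*(\infty),\qquad L_b=\sum_iw_i\,x_i^*(b),
$$
and we use the same letters for their pull-backs. The divisor $H$ is very ample on $(\Pro^1)^r$, and $L_b\sim_\Q L$.

The poles of $y_b$ are bounded by $(n/\mu)H$. So for $k\ge nq$, the poles of every element of $V_J(k)$ are bounded by $2kH$. On $\Gamma$ this gives
\begin{equation}\label{Upper}
\delta_J(k)\le2kh+1\qquad(k\ge nq).
\end{equation}

\begin{lemma}\label{Auxiliary}
The elements of $V_J(k)$ whose germs at $\xi_J$ lie in $\mfrak_{\xi_J}^k$ form a subspace of codimension at most $k^r\delta_J(qk)$.
\end{lemma}

\begin{proof}
The vector fields $\partial_i=\Pi(x_i)\,\partial/\partial x_i$ commute and form a frame of the tangent bundle of the smooth scheme $Y_J$. Since the characteristic is zero, $s\in\mfrak_{\xi_J}^k$ as soon as $\varphi(\partial^\alpha s)=0$ for all multi-indices $\alpha$ with $|\alpha|<k$. There are at most $k^r$ of these. We have
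$$
\partial_iy_b=\frac{m_i}{\mu}\,\frac{\Pi(x_i)}{x_i-b}\,y_b,
$$
so $\partial_iV_J(k')\subset V_J(k'+q-1)$ for every $k'$. Hence $\partial^\alpha V_J(k)\subset V_J(qk)$ for $|\alpha|<k$, and each $\alpha$ imposes at most $\delta_J(qk)$ linear conditions.
\end{proof}

A \emph{pair} $(S,\Delta)$ consists of a normal projective variety $S$ and an effective $\R$-divisor $\Delta$ such that $K_S+\Delta$ is $\R$-Cartier. We abbreviate ``log canonical'' to lc and ``Kawamata log terminal'' to klt. Put
$$
k_c=nq^{c+1}\quad(0\le c\le r),\qquad\Lambda=\mu k_{r-1}^{\,r}.
$$
A \emph{stage} consists of the following data:
\begin{itemize}
\item a set $J\subset B$ and a positive integer $T$;
\item a pair $(S,\Delta)$ and a finite morphism $S\to(\Pro^1)^r$, not necessarily surjective;
\item a morphism $S^\circ\to Y_J$ over $Y_\emptyset$, where $S^\circ\subset S$ is the preimage of $Y_\emptyset$;
\item a point $\xi\in S^\circ$ that maps to $\xi_J$.
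\end{itemize}
The point $\xi$ is the generic point of a curve, so $c=r-\dim S$ lies between $0$ and $r-1$. We require that
\begin{enumerate}
\item[(S1)] $(S,\Delta)$ is klt at $\xi$, and $\Delta$ has coefficient at least $1$ along every component of $H$ on $S$;
\item[(S2)] $K_S+\Delta\sim_\R(\log_\mu T)L+2rcH$;
\item[(S3)] the image of $V_J(k_c)$ in $\C(S)$ has dimension at least $T/\Lambda^c$;
\item[(S4)] $\delta_J(k_{c+1})\ge T/\Lambda^{c+1}$.
\end{enumerate}
Stages exist: take $J=\emptyset$, $T=1$, $S=(\Pro^1)^r$, $\Delta=2H$ and $\xi=\xi_\emptyset$. The next two subsections give two ways of passing from one stage to another.

\subsection{Lowering the dimension}

We use two published results. The first is that the intersection of two lc centers of an lc pair, not necessarily projective, is a union of lc centers \cite[Theorem 9.1]{Fujino}. The second is the following part of \cite[Theorem 1.2 and Definition 1.3]{FH}, in which the pair need not be lc everywhere.

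\begin{theorem}[Fujino--Hashizume]\label{Subadj}
Let $(S,\Theta)$ be a pair over $\C$, and let $Z$ be the normalization of an lc center $W$. There are a birational morphism $\sigma:Z'\to Z$ from a smooth projective variety and $\R$-divisors $\Theta'$, $\Psi$ on $Z'$ with
$$
(K_S+\Theta)|_{Z'}\sim_\R K_{Z'}+\Theta'+\Psi,
$$
such that $\Psi$ is nef, $\Theta'$ has simple normal crossing support, and $\sigma_*\Theta'\ge0$. The components of $\Theta'$ with coefficient at least $1$ map into the union of the non-lc locus of $(S,\Theta)$ and the lc centers that do not contain $W$.
\end{theorem}

We need a standard consequence, whose proof we include.

\begin{lemma}\label{Center}
Let $(S,\Delta)$ be a pair that is klt at the generic point $\xi$ of a curve, and let $H$ be an ample divisor. Let $D$ be an effective Cartier divisor with local equation in $\mfrak_\xi^k$, where $k\ge1$. Then there are a number $0<\tau\le(\dim S-1)/k$, a subvariety $W\subsetneq S$ containing $\xi$, and a pair $(Z,\Delta_Z)$ on the normalization of $W$, klt at the points above $\xi$, such that
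$$
K_Z+\Delta_Z\sim_\R(K_S+\Delta+\tau D+H)|_Z.
$$
\end{lemma}

\begin{proof}
Put $v=\dim S-1$, which is positive because $\xi\in D$. Let $\tau>0$ be the lc threshold of $D$ at $\xi$ with respect to $(S,\Delta)$.

To bound $\tau$, take a prime divisor $E$ on the normalized blow-up of the curve that dominates the curve. Choose $t_1\in\mfrak_\xi$ of least order $a$ along $E$. The field $\C(E)$ is finite over the field generated by the residue field of $\xi$ and the residues of $t/t_1$ for $t\in\mfrak_\xi$. So it has a transcendence basis $z,t_2/t_1,\dots,t_v/t_1$ with $z\in\Ocal_{S,\xi}$ and $t_j\in\mfrak_\xi$. The form
$$
\omega=dz\wedge dt_1\wedge\dots\wedge dt_v=t_1^{v-1}\,dz\wedge dt_1\wedge d(t_2/t_1)\wedge\dots\wedge d(t_v/t_1)
$$
has order $va-1$ along $E$. Since $\dv_S(\omega)+\Delta$ is effective near $\xi$, the log discrepancy of $E$ with respect to $(S,\Delta)$ is at most $va$. As $\ord_ED\ge ka$, we get $\tau\le v/k$.

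The pair $(S,\Delta+\tau D)$ is lc but not klt at $\xi$. Let $W$ be minimal among its lc centers through $\xi$. By the first result quoted above, applied near $\xi$, every lc center through $\xi$ contains $W$. Hence, in Theorem \ref{Subadj}, all coefficients of $\Theta'$ are less than $1$ over a neighbourhood of $\xi$.

The divisor $H|_{Z'}$ is nef and big, so $H|_{Z'}\sim_\Q A+E'$ with $A$ ample and $E'\ge0$. For $0<\varepsilon<1$, the divisor $\Psi+(1-\varepsilon)H|_{Z'}+\varepsilon A$ is ample. Take $\varepsilon$ small, and let $A'$ be an $\R$-linearly equivalent combination of general very ample divisors with small positive coefficients. Then $(Z',\Theta'+\varepsilon E'+A')$ has positive log discrepancies over a neighbourhood of $\xi$, and
$$
K_{Z'}+\Theta'+\varepsilon E'+A'\sim_\R(K_S+\Delta+\tau D+H)|_{Z'}.
$$
Put $\Delta_Z=\sigma_*(\Theta'+\varepsilon E'+A')\ge0$. The right side above is pulled back from $Z$, so the left side equals $\sigma^*(K_Z+\Delta_Z)$. The lemma follows.
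\end{proof}

\begin{lemma}\label{Cut}
Given a stage, suppose that some $s\in V_J(k_c)$ lies in $\mfrak_{\xi_J}^{k_c}$ and has non-zero image in $\C(S)$. Then there is a stage with the same $J$ and a larger $c$.
\end{lemma}

\begin{proof}
The Cartier divisor $D=\dv(s)+2k_cH$ on $S$ is effective, and its local equation $s$ at $\xi$ lies in $\mfrak_\xi^{k_c}$. Apply Lemma \ref{Center}, and put $c'=r-\dim Z>c$. Then
$$
K_Z+\Delta_Z\sim_\R(\log_\mu T)L+(2rc+2k_c\tau+1)H,\qquad k_c\tau\le r-1.
$$
So $a=2r(c'-c)-2k_c\tau-1$ is at least $1$. Take the pair $(Z,\Delta_Z+aH)$, the induced morphisms, any point above $\xi$, and the same $J$ and $T$. The divisor $H$ avoids the chosen point, so (S1) holds. The choice of $a$ gives (S2).

An element of $R_J$ that vanishes on $Z$ vanishes at $\xi_J$, so it is killed by $\varphi$. The image of $V_J(k_{c'})$ in $\C(Z)$ therefore has dimension at least
$$
\delta_J(k_{c'})\ge\delta_J(k_{c+1})\ge T/\Lambda^{c+1}\ge T/\Lambda^{c'}.
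$$
This is (S3). It also gives (S4), since $\delta_J(k_{c'+1})\ge\delta_J(k_{c'})$.
\end{proof}

\subsection{Adjoining a root}

The weights $w_i$ were chosen with the next inequality in mind.

\begin{lemma}\label{Weights}
Let $a_1,\dots,a_r\ge0$ be integers, and put $e=\mu/\gcd(\mu,\sum m_ia_i)$. Then
$$
(\log_\mu e)\sum w_ia_i\ge1-1/e.
$$
\end{lemma}

\begin{proof}
We may assume $e\ge2$. Then $\sum m_ia_i$ is a positive multiple of $\mu/e$. We claim that
$$
\sum w_ia_i\ge\frac\mu e\left(1-\frac1e\right).
$$
This is clear if $\nu_i\ge e$ whenever $a_i>0$. Otherwise some $i$ has $a_i>0$ and $2\le\nu_i<e$. Then $w_i\ge(\mu/\nu_i)(1-1/\nu_i)$, and the claim follows because $x(1-x)$ increases on $[0,1/2]$.

Finally, $e^j\ge je$ for every integer $j\ge1$. With $j=\mu/e$, this says that $(\mu/e)\log_\mu e\ge1$.
\end{proof}

\begin{lemma}\label{Root}
Given a stage, suppose that there is no $s$ as in Lemma \ref{Cut}, and that $f_b$ is not a $\mu$-th power in $\C(S)$ for some $b\in B$. Then there is a stage with the same $c$ and a larger $J$.
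\end{lemma}

\begin{proof}
Necessarily $b\notin J$. Put $J'=J\cup\{b\}$. The scheme $S^\circ\times_{Y_J}Y_{J'}$ is finite and \'etale over $S^\circ$, and it has a point $\xi'$ lying over both $\xi$ and $\xi_{J'}$. The connected component of $\xi'$ has function field $\C(S)(y_b)$, a cyclic extension of $\C(S)$ of degree $\ell$ with $2\le\ell\le\mu$. Let $\pi:S'\to S$ be the normalization of $S$ in this field, so that $(S')^\circ$ is that component. Put
$$
T'=\ell T,\qquad\Theta=\Delta+(\log_\mu\ell)L_b,\qquad\Delta'=\pi^*\Theta-\mathrm{Ram}(\pi).
$$
Then $K_{S'}+\Delta'=\pi^*(K_S+\Theta)$, which gives (S2).

We check that $\Delta'\ge0$ and that (S1) holds. Let $E$ be a prime divisor on $S$, and let $\theta$ be its coefficient in $\Theta$. Every prime divisor above $E$ has ramification index $e=\mu/\gcd(\mu,\ord_Ef_b)\le\ell$, and its coefficient in $\Delta'$ is $e\theta-e+1$. If $E$ is a component of $H$, then $\theta\ge1$, so this coefficient is at least $1$. Otherwise all $a_i=\ord_E(x_i-b)$ are non-negative, and Lemma \ref{Weights} gives
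$$
\theta\ge(\log_\mu\ell)\sum w_ia_i\ge1-1/e.
$$
So the coefficient is non-negative. The pair $(S',\Delta')$ is klt at $\xi'$, because $\pi$ is \'etale there and $L_b$ avoids $\xi$.

The functions $1,y_b,\dots,y_b^{\ell-1}$ are linearly independent over $\C(S)$. The image of $V_{J'}(k_c)$ in $\C(S')$ therefore has dimension at least $\ell T/\Lambda^c$, which is (S3).

By hypothesis, the subspace in Lemma \ref{Auxiliary}, with $k=k_c$, maps to zero in $\C(S)$. So (S3) for the given stage implies $T/\Lambda^c\le k_c^{\,r}\delta_J(k_{c+1})$. Since $\ell k_c^{\,r}\le\Lambda$, we obtain
$$
\delta_{J'}(k_{c+1})\ge\delta_J(k_{c+1})\ge T'/\Lambda^{c+1},
$$
which is (S4).
\end{proof}

\subsection{Completion of the proof}

Choose a stage for which $c+|J|$ is maximal. By Lemmas \ref{Cut} and \ref{Root}, $f_b$ is a $\mu$-th power in $\C(S)$ for every $b\in B$.

On $S$ the divisor $H$ is ample and base point free. Let $\gamma$ be the intersection of $\dim S-1$ general members of $|H|$, with $\gamma=S$ if $S$ is a curve. By Bertini's theorems and the normality of $S$, it is a smooth irreducible curve in the smooth locus of $S$. We may choose it not to lie in any prescribed proper closed subset.

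The functions $x_i$ are distinct and non-constant on $S$, because their values at $\xi$ are. In particular each $x_i^*(\infty)$ is a non-zero effective divisor on $S$, so it meets $\gamma$, and $x_i|_\gamma$ is non-constant. For general $\gamma$ the $x_i|_\gamma$ are distinct, the $\mu$-th roots of the $f_b$ restrict to $\gamma$, and $\gamma$ is not contained in the support of $\Delta$. So $\gamma$ is itself a solution.

Lemma \ref{Linear}, adjunction and (S2) now give
\begin{align*}
(q/n-6)\,L\cdot\gamma&\le2g(\gamma)-2=\bigl(K_S+(r-c-1)H\bigr)\cdot\gamma\\
&\le(\log_\mu T)\,L\cdot\gamma+2r^2H\cdot\gamma.
\end{align*}
Since $0<H\cdot\gamma\le2L\cdot\gamma$, it follows that
$$
T\ge\mu^{q/n-6-4r^2}.
$$
On the other hand, (S4) and \eqref{Upper} bound $T$ in terms of the solution we started with:
$$
T\le\Lambda^r(2k_rh+1)\le3\mu^rn^{r^2+1}q^{r^3+r+1}h.
$$
As $r\le n$, the last two inequalities prove Proposition \ref{Height}, and with it Theorem \ref{ThmN}. \qed

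\end{document}
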